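\documentclass[a4paper,11pt,oneside,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\DD}{{\mathcal D}[0,\infty)}
\newcommand{\ee}{\widehat\eta}
\newcommand{\dto}{\Rightarrow}
\newcommand{\disas}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{{\rm (C#1)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Monotone Scaling Limits of L\'evy Processes\\ are Stable or Extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ be any real L\'evy process and let $g_t$ be any monotone functions. We prove that every weak limit in $\DD$ of $(g_t(X_{ts}))_{s\ge0}$, as $t\downarrow0$, is a monotone function of a strictly stable process or of a signed extremal process, and we determine the domains of attraction. Convergence of the one dimensional distributions suffices, unless their limit does not depend on $s$. The analogous result holds for $|X|$. In particular, $(-t\log|X_{ts}|)_{s\ge0}$ converges to an extremal process if and only if $X$ is the sum of its jumps and its L\'evy measure has a logarithmic tail at zero.
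\end{abstract}

\section{Introduction}

Bar-Lev, L\"opker and Stadje \cite{BLS} identified the driftless subordinators for which $-t\log X_t$ has a non-degenerate limit as $t\downarrow0$: the tail of the L\'evy measure has to behave like $\gamma\log(1/r)$ at the origin. For these subordinators Kella and L\"opker \cite{KL} proved that $(z\wedge(-t\log X_{ts}))_{s\ge0}$ converges to a truncated extremal process in the Skorohod space $\DD$, which here always carries the $J_1$ topology. Maller and Schindler \cite[Theorem 4.1]{MS} replaced the logarithm by an arbitrary slowly varying tail, assuming in addition that the ratio of $X_t$ to its largest jump tends to one almost surely. They also asked what happens for L\'evy processes that are not subordinators. The large time counterparts are due to Darling \cite{Da}, Watanabe \cite{Wa} and Kasahara \cite{Ka1} for random walks, and to Foucart and Yuan \cite{FY} for subordinators.

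Each of these results starts from a prescribed normalization. We will find all the limits that can occur when both the L\'evy process and the monotone normalization are arbitrary. For linear normalizations the limits are the strictly stable processes (\cite{La,Iv}), and for maxima in place of sums monotone normalizations were studied in \cite{Pa}. It turns out that nonlinear normalizations add exactly one family, the signed extremal processes of Section~\ref{s:ext}. In Section~\ref{s:conv} we prove convergence to these processes, for jumps of both signs and with neither truncation nor an almost sure condition. The main result, Theorem~\ref{t:main}, says that there are no other limits and that the conditions of Section~\ref{s:conv} are necessary. For a subordinator this is in essence the converse part of the Darling--Kac theorem \cite{DK}, applied to passage times. For a general L\'evy process there is no such duality, and large jumps may cancel each other. We handle this in Sections~\ref{s:local} and~\ref{s:two} by a compactness argument, which also uses the ratio limit method of Stone \cite{St} and a uniqueness theorem of Kwa\'snicki \cite{Kw}.

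\section{Setup and review}

Let $X$ be a real L\'evy process with $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$ and triplet $(b,\sigma^2,\nu)$, taken with respect to a continuous truncation function of compact support. Put
\[
L(r)=\nu\{y:|y|>r\},\qquad L_+(r)=\nu(r,\infty),\qquad r>0 .
\]
The same objects for another L\'evy process $Z$ carry the subscript $Z$. We call $Z$ \emph{monotone} if $Z$ or $-Z$ is a subordinator. Compound Poisson processes have no drift and may vanish identically. We write $\dto$ for convergence in distribution. When infinite values occur, the state space is $[-\infty,\infty]$. The following conditions will be used.

\begin{enumerate}
\item[\cond1] $X_t/a(t)\dto S_1$ as $t\downarrow0$, for some $a(t)>0$ and some non-zero strictly stable L\'evy process $S$ of index $\alpha\in(0,2]$. A linear drift counts as strictly stable of index one.
\item[\cond2] $X$ has bounded variation and no drift, $L$ is slowly varying at zero, and $L(0+)=\infty$.
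\item[\cond3] \cond2 holds and $L_+(r)/L(r)\to p\in[0,1]$ as $r\downarrow0$.
\end{enumerate}

Under \cond1 the function $a$ varies regularly and $(X_{ts}/a(t))_{s\ge0}\dto S$ in $\DD$. See \cite[Theorems 1 and 2]{Iv}, where \cond1 is also expressed in terms of the triplet. The difference of two independent gamma processes is an example for \cond3.

We will need the following result from \cite{Kw}.

\begin{theorem}\label{t:kw}
Let $Z,Z'$ be L\'evy processes with $\Pp(Z_1>0)>0$. If $\max(Z_s,0)\disas\max(Z'_s,0)$ for all $s>0$, then $Z\disas Z'$.
\end{theorem}

The size of $X$ at scale $r$ will be measured by
\[
h(r)=\sup_{|\xi|\le1/r}|\psi(\xi)| .
\]
This function is continuous and non-increasing, with $h(\infty)=0$. Since $\sqrt{|\psi|}$ is even and subadditive, $h(r/j)\le j^2h(r)$ for $j\in\mathbb N$. The truncation inequality for characteristic functions gives $\Pp(|X_t|\ge r)\le2th(r/2)$, and therefore
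\begin{equation}\label{e:tail}
\Pp(|X_t|\ge r)\le 8th(r),\qquad L(r)\le 8h(r).
\end{equation}
Integrating $\re\psi$ over $[-1,1]$ and then considering $\im\psi(1)$, we get a constant $C$, independent of $X$, with
\begin{equation}\label{e:trip}
|b|+\sigma^2+\int(1\wedge y^2)\,\nu(dy)\le Ch(1).
\end{equation}
The next lemma is a converse to \eqref{e:tail}.

\begin{lemma}\label{l:conc}
For each $\delta>0$ there is $K<\infty$ such that, for all $t,r>0$,
\[
\int_0^\infty e^{-s}\,\Pp(|X_{ts}|\le r)\,ds\ge\delta\quad\text{implies}\quad th(r)\le K .
\]
\end{lemma}

\begin{proof}
Our $K$ will not depend on $X$, so let $t=r=1$. The Fourier transform of $(1-|\xi|)^+$ is non-negative, and exceeds $1/2$ on $[-1,1]$. Hence
\[
\frac\delta2\le\int_{-1}^1\frac{d\xi}{|1+\psi(\xi)|}\le\int_{-1}^1\frac{d\xi}{1\vee|\psi(\xi)|},
\]
so $B=\{\xi\in[-1,1]:|\psi(\xi)|\le8/\delta\}$ has measure at least $\delta/4$. Fix an integer $N>16/\delta$ and let $|\xi|\le1/N$. The sets $B+j\xi$, $0\le j\le N$, lie in $[-2,2]$ and cannot be disjoint. Thus $j\xi\in B-B$ for some $1\le j\le N$, and subadditivity gives $|\psi(N!\,\xi)|\le 32(N!)^2/\delta$. The points $N!\,\xi$ cover $[-1,1]$.
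\end{proof}

\section{The signed extremal process}\label{s:ext}

Let $(s_i,v_i)$ be the points of a unit rate Poisson process on $(0,\infty)^2$. Mark them with independent signs $e_i$, where $\Pp(e_i=1)=p$. For $s>0$ let $i$ be the index that minimizes $v_i$ subject to $s_i\le s$, and put
\[
\ee_s=v_i,\qquad S^{(p)}_s=e_i/v_i ,
\]
with $\ee_0=\infty$ and $S^{(p)}_0=0$. Then $\ee$ is the extremal process of \cite{KL} with $\gamma=1$ (see also \cite[Section 4.3]{Re}). We call $S^{(p)}$ the \emph{signed extremal process}. The construction shows the following.
\begin{enumerate}\setlength{\itemsep}{0ex}
\item $S^{(p)}$ is stochastically continuous, has paths in $\DD$, and $|S^{(p)}|=1/\ee$.
\item $\Pp(\ee_s>x)=e^{-sx}$, so $S^{(p)}_s$ has no atoms when $s>0$.
\item $(S^{(p)}_{cs})_{s\ge0}\disas(cS^{(p)}_s)_{s\ge0}$ for every $c>0$.
\end{enumerate}
Following Kasahara \cite{Ka2}, one may regard $S^{(p)}$ as a substitute for a strictly stable process of index zero.

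\section{Convergence in $\boldsymbol{\DD}$}\label{s:conv}

Assume \cond2. Let $\ell:[0,\infty)\to(0,\infty]$ be continuous and non-increasing, with $\ell(r)\sim L(r)$ as $r\downarrow0$, and put
\[
f_t(x)=\frac{\sgn x}{t\,\ell(|x|)} .
\]
By Karamata's theorem one possible choice is
\begin{equation}\label{e:ell}
\ell(r)=\int(1-e^{-|y|/r})\,\nu(dy),
\end{equation}
and then $f_t$ is an increasing homeomorphism of $\R$. As in \cite{Da,Ka1}, the next theorem rests on the dominance of the largest jump.

\begin{theorem}\label{t:conv}
Under \cond2, $(f_t(|X_{ts}|))_{s\ge0}\dto1/\ee$ in $\DD$ as $t\downarrow0$. Under \cond3, $(f_t(X_{ts}))_{s\ge0}\dto S^{(p)}$ in $\DD$.
\end{theorem}

\begin{proof}
We prove the second statement. For the first one, omit the signs. Fix $T>0$. Let $J_1,J_2,\dots$ be the jumps of $(X_{ts})_{s\le T}$, ordered by decreasing modulus, and let $\tau_1,\tau_2,\ldots$ be their times. For $v>0$ write $\{r:tL(r)\le v\}=[r_t,\infty)$. Since $r_t\to0$ and $L(r-)\sim L(r)$,
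\[
t\nu\{|y|\ge r_t\}\to v,\qquad t\nu[r_t,\infty)\to pv .
\]
So the Poisson process with points $(\tau_i,tL(|J_i|),\sgn J_i)$ converges to the one of Section~\ref{s:ext}, restricted to times in $[0,T]$. Numbering the points of the latter so that $v_1<v_2<\cdots$, we get for each $N$
\begin{equation}\label{e:pp}
\big(\tau_i,tL(|J_i|),\sgn J_i\big)_{i\le N}\dto(s_i,v_i,e_i)_{i\le N}.
\end{equation}

Call a jump $y$ \emph{bad} if the other jumps of modulus at most $|y|$ have moduli that add up to more than $|y|/2$. The function
\[
m(r)=\frac1r\int_{|y|\le r}|y|\,\nu(dy)=\frac1r\int_0^rL(x)\,dx-L(r)
\]
is $o(L(r))$ at zero, by Karamata's theorem, and is bounded outside every neighbourhood of zero. By Mecke's formula and Markov's inequality, the expected number of bad jumps with $|y|\ge r_t$ is at most
\[
2T^2\,t\nu\{|y|\ge r_t\}\,\sup_{r\ge r_t}tm(r)\to0 .
\]
As $v$ is arbitrary, \eqref{e:pp} shows that none of $J_1,\dots,J_N$ is bad, with probability tending to one.

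Let $i(s)=\min\{i:\tau_i\le s\}$. On the event just described, $X_{ts}/J_{i(s)}\in[\frac12,\frac32]$ if $i(s)\le N$, and $|X_{ts}|\le|J_N|$ otherwise. Put $Y^{t,N}_s=\sgn(J_{i(s)})/(tL(|J_{i(s)}|))$ in the first case and $Y^{t,N}_s=0$ in the second. Since $J_1\to0$ and $\ell\sim L$ varies slowly, \eqref{e:pp} gives
\[
\sup_{s\le T}\big|f_t(X_{ts})-Y^{t,N}_s\big|\le\frac1{tL(|J_N|)}+o_{\Pp}(1)\dto\frac1{v_N}.
\]
The $s_i$ are distinct points of $(0,T)$. Hence \eqref{e:pp} also shows that $Y^{t,N}$ converges in ${\mathcal D}[0,T]$ to the step process built in the same way from $(s_i,v_i,e_i)_{i\le N}$. That process is uniformly within $1/v_N$ of $S^{(p)}$. Since $v_N\to\infty$, the result follows from \cite[Theorem 3.2]{Bi}.
\end{proof}

\section{Classification of the limits}

We treat $X$ and $|X|$ together. From now on, either $\bar x=x$ for all $x$ or $\bar x=|x|$ for all $x$, and $V_t=\bar X_t$. We state the main result for non-decreasing $g_t$, as non-increasing ones can be replaced by $-g_t$.

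\begin{theorem}\label{t:main}
Let $X$ be a real L\'evy process and let $g_t:\R\to[-\infty,\infty]$ be non-decreasing. Suppose that
\[
g_t(V_{ts})\dto Y_s\qquad\text{as }t\downarrow0
\]
for all $s>0$ outside a Lebesgue null set, and that these $Y_s$ do not all have the same law.
\begin{enumerate}
\item[\rm(i)] If $V=X$, then \cond1 or \cond3 holds. If $V=|X|$, then \cond1 or \cond2 holds.
\item[\rm(ii)] Let $S$ be the stable process of \cond1 in the first alternative and the signed extremal process in the second. There is a non-decreasing $g$ such that the finite dimensional distributions of $(g_t(V_{ts}))_{s>0}$ converge to those of $(g(\bar S_s))_{s>0}$. If $S$ is a linear drift, countably many $s$ may have to be excluded.
\end{enumerate}
Conversely, under each of the conditions in {\rm(i)} such functions $g_t$ exist, even with convergence in $\DD$.
\end{theorem}

\begin{proof}
The converse is Theorem~\ref{t:conv} together with the linear theory.

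(i) Let $Y_{s_1}$ and $Y_{s_2}$ have different laws. For all but countably many $y\in\R$ we have $\Pp(Y_s=y)=0$ for almost every $s$ and for $s=s_1,s_2$. Choose such a $y$ for which $H(s)=\Pp(Y_s>y)$ satisfies $H(s_1)\ne H(s_2)$. The sets $I_t=\{x:g_t(x)>y\}$ are upper half-lines, and $\Pp(V_{ts}\in I_t)\to H(s)$ for almost every $s$ and for $s=s_1,s_2$.

Suppose that $H$ equals a constant $\eta$ almost everywhere and that, say, $H(s_1)\ne\eta$. For almost every $c$, the difference $\Pp(V_{ts}\in I_t)-\Pp(V_{ts}\in I_{ct})$ then tends to $H(s_1)-\eta$ at $s=s_1$ and to $\eta-H(s_1)$ at $s=cs_1$. This is impossible, because one of $I_t,I_{ct}$ contains the other. So $H$ is not almost everywhere constant, and (i) follows from Proposition~\ref{p:level} in the next section.

(ii) Let $f_t(x)=x/a(t)$ under \cond1, and otherwise define $f_t$ through \eqref{e:ell}. Then $(f_t(V_{ts}))_{s\ge0}\dto\bar S$. By Helly's theorem, every sequence $t\downarrow0$ has a subsequence along which $g_t\circ f_t^{-1}$ converges to a non-decreasing $g$ at the continuity points of $g$. The convergence in (ii) holds along this subsequence, since $S_s$ has no atoms unless $S$ is a drift. In particular $g(\bar S_s)\disas Y_s$ for almost every $s$. Two non-decreasing functions of the same random variable that have equal laws agree almost surely. So any two such limits $g$ agree on a dense subset of the state space of $\bar S$, which is $\R$ or a half-line. They then agree there outside a countable set, and the limit does not depend on the subsequence.
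\end{proof}

For convergence in $\DD$ only constant limits have to be excluded.

\begin{corollary}
If $(g_t(V_{ts}))_{s\ge0}\dto Y$ in $\DD$ and $Y$ is not a deterministic constant, then {\rm(i)} and {\rm(ii)} hold.
\end{corollary}

\begin{proof}
The marginals converge at $s=0$ and outside a countable set. So $Y_0$ is deterministic. If the $Y_s$ had the same law for all $s>0$ outside this set, right-continuity would give $Y\equiv Y_0$.
\end{proof}

\begin{corollary}\label{c:log}
The following statements are equivalent:
\begin{enumerate}\setlength{\itemsep}{0ex}
\item[\rm(a)] \cond2 holds.
\item[\rm(b)] $(g_t(|X_{ts}|))_{s\ge0}\dto\ee$ in $\DD$, for some non-increasing $g_t$.
\item[\rm(c)] $g_t(|X_{ts}|)\dto\ee_s$ for each $s>0$, for some non-increasing $g_t$.
\end{enumerate}
Moreover, $-t\log|X_t|$ converges in distribution to a finite random variable which is not almost surely zero if and only if \cond2 holds with $L(r)\sim\gamma\log(1/r)$ for some $\gamma\in(0,\infty)$. In that case
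\begin{equation}\label{e:log}
(-t\log|X_{ts}|)_{s\ge0}\dto\ee/\gamma\quad\text{in }\DD .
\end{equation}
\end{corollary}

\begin{proof}
Theorem~\ref{t:conv} shows that (a) implies (b), with $g_t=t\ell$, and (b) implies (c). The last part of Proposition~\ref{p:level}, with $I_t=\{g_t<1\}$, shows that (c) implies (a). Since $\sup_{s\le T}|X_{ts}|\to0$, Theorem~\ref{t:conv} with $\ell(r)=-\gamma\log(r\wedge\frac12)$ gives \eqref{e:log}.

Now let $-t\log|X_t|\dto Y$, with $Y$ finite and not almost surely zero. Then $Y\ge0$ and $-t\log|X_{ts}|\dto Y/s$, so Theorem~\ref{t:main} applies. Under \cond1 we would have $t\log a(t)\to0$ and $Y=0$. So \cond2 holds. With $\ell$ from \eqref{e:ell}, Theorem~\ref{t:conv} gives
\[
\Pp(-t\log|X_t|>y)=\exp\big(-t\ell(e^{-y/t})\big)+o(1),\qquad y>0 .
\]
Hence $\ell(r)/\log(1/r)$ has a limit $\gamma\in[0,\infty]$, and $\Pp(Y>y)=e^{-\gamma y}$. The assumptions on $Y$ exclude $\gamma=0$ and $\gamma=\infty$.
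\end{proof}

The main theorem of \cite{KL} follows by applying $x\mapsto z\wedge x$ to \eqref{e:log} when $X$ is a subordinator.

\begin{remark}
The assumption that the law of $Y_s$ depends on $s$ cannot be removed from Theorem~\ref{t:main}: with $g_t=\sgn$ the marginals converge for every symmetric $X$. We do not know whether (i) holds if all finite dimensional distributions of $(\sgn X_{ts})_{s>0}$ converge to those of a non-deterministic process.
\end{remark}

\section{Exceedance of a single level}\label{s:local}

\begin{proposition}\label{p:level}
Let $I_t\subset\R$ be upper half-lines, open or closed, with end points $a(t)\in[-\infty,\infty]$. Suppose that, as $t\downarrow0$,
\begin{equation}\label{e:H}
\Pp(V_{ts}\in I_t)\to H(s)\quad\text{for almost every }s>0,
\end{equation}
where $H$ is not almost everywhere constant. Then {\rm(i)} of Theorem~\ref{t:main} holds. If $V=|X|$ and $H(s)=1-e^{-s}$, then \cond2 holds.
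\end{proposition}

We assume \eqref{e:H} from now on, and make some preparations before the proof. For each $c>0$ we have $\Pp(V_{ts}\in I_{ct})\to H(s/c)$ for almost every $s$. As half-lines are nested, either $H(\cdot/c)\le H$ almost everywhere or the reverse inequality holds. One of the two alternatives holds along a sequence $c_j\downarrow1$. It then holds for all positive integer powers of the $c_j$ and, by continuity of dilations in $L^1_{\rm loc}$, for all $c>1$. So we may take $H$ monotone and right-continuous. Note that $H(\cdot/c)$ and $H$ differ on a set of positive measure whenever $c\ne1$.

Since $V_t\to0$ in probability and $H$ is not constant, $a(t)\to0$. If $H$ is non-decreasing, then for each $c>1$ we have $I_{ct}\subsetneq I_t$ for small $t$. Thus $a(t)>a(t/4)>a(t/16)>\cdots$, so that $a(t)>0$. If $H$ is non-increasing we get $a(t)<0$ in the same way. This is impossible for $V=|X|$, and for $V=X$ we can pass to $-X$ and $1-H$. We therefore assume that $H$ is non-decreasing, and put
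\[
G(s)=H(\infty)-H(s).
\]
For almost every $s$ we have $\liminf\Pp(|X_{ts}|\le a(t))\ge H(2s)-H(s)$ and, by \eqref{e:tail}, $H(s)\le8s\liminf th(a(t))$. With Lemma~\ref{l:conc} we obtain constants such that
\begin{equation}\label{e:ah}
0<c_1\le th(a(t))\le c_2<\infty\quad\text{for small }t .
\end{equation}
It follows that $H(0+)=0$ and $h(0+)=\infty$.

Call a sequence $(t_n,r_n)\to(0,0)$ \emph{admissible} if $t_nh(r_n)$ is bounded away from zero and infinity. Every $t_n\downarrow0$ occurs in such a sequence, with $r_n=a(t_n)$. So does every $r_n\downarrow0$, with $t_n=1/h(r_n)$.

Let $(b_n,\sigma_n^2,\nu_n)$ be the triplet of $(X_{t_ns}/r_n)_{s\ge0}$. By \eqref{e:trip} we can pass to a subsequence along which $b_n$ converges and $\sigma_n^2\delta_0+(1\wedge y^2)\nu_n(dy)$ converges weakly on $[-\infty,\infty]$. Let $k_\pm$ be the masses of the limit at $\pm\infty$, and let $k=k_++k_-$. Write
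\[
X_{t_ns}/r_n=Z^n_s+J^n_s ,
\]
where $J^n$ is the sum of the jumps of modulus greater than $R_n$. The two parts are independent. If $R_n\to\infty$ slowly enough, then $Z^n$ converges in law to a L\'evy process $Z$, and the rates of positive and negative jumps of $J^n$ tend to $k_+$ and $k_-$. Thus
\begin{equation}\label{e:loc}
\limsup_n|t_nh(xr_n)-h_Z(x)|\le2k,\qquad t_nL(xr_n)\to k+L_Z(x),
\end{equation}
the second relation holding at continuity points of $L_Z$. In particular, $Z\ne0$ or $k>0$.

Along a further subsequence all convolution powers of the L\'evy measure of $J^n$ converge vaguely. Then the law of $J^n_s$ converges vaguely, for all $s$, to a measure $\kappa_s\ge e^{-ks}\delta_0$. Equality is not automatic, since large jumps might cancel. The law of $X_{t_ns}/r_n$ converges vaguely to $\mu_s=\Pp(Z_s\in\cdot)*\kappa_s$, and
\begin{equation}\label{e:super}
\mu_s\ge e^{-ks}\,\Pp(Z_s\in\cdot),\qquad \mu_{s+s'}\ge\mu_s*\mu_{s'} .
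\end{equation}
Let $\bar\mu_s$ be the image of $\mu_s$ under $x\mapsto\bar x$. Finally we may assume that $a(ct_n)/r_n\to A(c)\in[0,\infty]$ for all rational $c>0$. The function $A$ is non-decreasing, and
\[
u(x)=\inf\{c:A(c)>x\},\qquad x>0,
\]
is non-decreasing and right-continuous. We call the collection $(Z,k_\pm,\mu,u)$ a \emph{local limit}. Every admissible sequence has one along a subsequence.

\begin{lemma}\label{l:u}
For every local limit, $0<u<\infty$. If $k>0$ then $u(\infty)<\infty$, and if $Z$ is not compound Poisson then $u(0+)=0$. For continuity points $x<y$ of $u$ and almost every $s$,
\begin{gather}
\Pp(V_{t_ns}>xr_n)\to H(s/u(x)),\qquad\bar\mu_s\{x\}=0,\label{e:R1}\\
\bar\mu_s(x,y]=G(s/u(y))-G(s/u(x)),\label{e:R2}\\
\bar\mu_s[0,x]\ge\liminf_n\Pp(0<V_{t_ns}\le xr_n)\ge G(s/u(x)).\label{e:R3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:ah}, $A(c)>x$ implies $t_nh(xr_n)\ge c_1/c$ for large $n$, and $A(c)\le x$ implies $t_nh(2xr_n)\le c_2/c$ for large $n$. Hence
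\[
0<\frac{c_1}{\liminf t_nh(xr_n)}\le u(x)\le\frac{c_2}{\limsup t_nh(2xr_n)}<\infty .
\]
By \eqref{e:tail} and \eqref{e:loc}, the last denominator is at least $k/8$ and at least $h_Z(2x)-2k$. Since $\psi_Z$ is bounded only for compound Poisson processes, the claims about $u$ follow.

If $c<u(x)<c'$ are rational and $u$ is continuous at $x$, then $A(c)<x<A(c')$. So $I_{c't_n}\subset(x'r_n,\infty)\subset I_{ct_n}$ for all $x'$ near $x$ and all large $n$. Let $n\to\infty$ and then $c,c'\to u(x)$. This gives \eqref{e:R1}, and hence \eqref{e:R2}. For \eqref{e:R3}, use $I_{ct_n}\subset(0,\infty)$ and let $c\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:level}]
Consider the following property.
\begin{enumerate}
\item[(P)] There is $\alpha>0$ such that every local limit has $k=0$ and $u(x)=u(1)x^\alpha$.
\end{enumerate}
Lemmas~\ref{l:doub} and~\ref{l:nondoub} below show that if (P) fails, then \cond3 holds when $V=X$ and \cond2 holds when $V=|X|$. The last assertion of the proposition is part of Lemma~\ref{l:nondoub}. It remains to deduce \cond1 from (P).

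Since $k=0$, we have $X_{t_ns}/r_n\dto Z_s$. Put $S_s=Z_{u(1)s}$. By \eqref{e:R1}, $\Pp(\bar S_s>x)=H(sx^{-\alpha})$ for almost every $(s,x)$. By stochastic continuity,
\[
\max(\bar S_s,0)\disas s^{1/\alpha}\Theta\quad\text{for all }s>0,
\]
where the law of $\Theta$ is the same for all local limits and $\Pp(\Theta>0)>0$.

If $V=X$, Theorem~\ref{t:kw} shows that $S$ has the same law for all local limits. It also shows that $(c^{-1/\alpha}S_{cs})_{s\ge0}\disas S$, so $S$ is strictly stable.

If $V=|X|$, then for $\xi>0$ the quantity $\re e^{-s\psi_S(\xi)}=\E\cos(\xi s^{1/\alpha}\Theta)$ is a fixed function of $s\xi^\alpha$. Its first two derivatives at $s=0$ and the continuity of $\psi_S$ give $\psi_S(\xi)=(\beta_1\pm i\beta_2)\xi^\alpha$, where only the sign can depend on the local limit. Suppose that $\beta_2\ne0$. Every sequence $r_n\downarrow0$ has a subsequence along which $t_n\psi(1/r_n)\to\psi_Z(1)\notin\R$. So $\im\psi(\xi)$ does not vanish for large $\xi$, and it has a constant sign there. Again $S$ is strictly stable and is the same for all local limits.

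Now take any $t_n\downarrow0$ and $r_n=a(t_n)$. Then $A(1)=1$, so $u(1-)\le1\le u(1)$. Thus $u(1)=1$ and $Z=S$, which proves that $X_t/a(t)\dto S_1$.
\end{proof}

\section{The local limits}\label{s:two}

We say that $G$ is \emph{doubling} if $G(s)\le CG(2s)$ for some $C$ and all $s>0$. Since $G(0+)>0$, this implies that $G(s)\ge s^{-\beta}$ for some $\beta$ and all large $s$. The property does not refer to a particular local limit, and so it lets us pass information from one local limit to all the others.

\begin{lemma}\label{l:mono}
If some local limit has a non-monotone $Z$, then $G$ is doubling.
\end{lemma}

\begin{proof}
Choose $0<\delta<D$ and $\eps>0$ with $\Pp(\pm Z_1\in[\delta,D])\ge\eps$ for both signs. Choose continuity points $x_0$ and $x>x_0+D$ of $u$. We have $\Pp(Z_s>x)>0$ for all $s$ in some interval. By \eqref{e:super} and \eqref{e:R2} there is therefore a continuity point $y>x$ with $u(y)>u(x)$.

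Start from any $z$ with $\bar z\in(x,y]$, and take steps towards the origin whose lengths lie in $[\delta,D]$. Within $N=\lceil y/\delta\rceil$ steps one reaches a point $w$ with $\bar w\in(x_0,x]$. So \eqref{e:super} and \eqref{e:R2} give, for almost every $s$,
\[
(\eps e^{-k})^N\,\bar\mu_s(x,y]\le\sum_{j=1}^N\bar\mu_{s+j}(x_0,x]\le NG(s/u(x)).
\]
By \eqref{e:R2} and right-continuity, $G(s/u(y))\le C\,G(s/u(x))$ for all $s$. Iterating this inequality proves the lemma.
\end{proof}

The next lemma adapts the argument behind the ratio limit theorem of \cite{St}. Let $\Gamma=\R$ if $Z$ has a Gaussian part, and otherwise let $\Gamma$ be the closed group generated by the support of $\nu_Z$. We write $I^\eps$ for the $\eps$-neighbourhood of $I$.

\begin{lemma}\label{l:shift}
For $y\in\Gamma$ and $\eps\in(0,1)$ there are $c,s_0>0$ such that, for all intervals $I$ and all $s\ge s_0$,
\[
\mu_s(I^\eps+y)\ge(1-\eps)\mu_s(I)-e^{-cs}.
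\]
\end{lemma}

\begin{proof}
It suffices to prove this for the law of $Z_s$, and then to integrate against $\kappa_s$. The set of $y$ for which the claim holds for all $\eps$ is a closed semigroup. So we need only consider $\pm y$ for $y\ne0$ in the support of $\nu_Z$, and the Gaussian case.

Let $B$ be an interval centred at $y$ with radius less than $\eps\wedge|y|$, and let $\lambda=\nu_Z(B)$. Let $J$ be independent of $Z$ with law $\nu_Z(\cdot\cap B)/\lambda$. Let $N_s$ count the jumps of $Z$ in $B$ up to time $s$, and put $Q_s=N_s/(\lambda s)$. Then $\Pp(Z_s+J\in F)=\E[Q_s;Z_s\in F]$ for Borel sets $F$. Moreover, $\E[1+Q_s;|Q_s-1|>\eps]$ decays exponentially. Hence, for large $s$ and all $F$,
\[
|\Pp(Z_s+J\in F)-\Pp(Z_s\in F)|\le\eps\,\Pp(Z_s\in F)+e^{-cs}.
\]
The claim for $y$ now follows from $\{Z_s\in I\}\subset\{Z_s+J\in I^\eps+y\}$, and the claim for $-y$ from $\{Z_s+J\in I\}\subset\{Z_s\in I^\eps-y\}$. If $Z$ has a Gaussian part $\sigma_ZW$, the same argument applies to any $y$, with $J=y$ and $Q_s=\exp\big(yW_s/(\sigma_Zs)-y^2/(2\sigma_Z^2s)\big)$.
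\end{proof}

\begin{lemma}\label{l:doub}
If $G$ is doubling, then {\rm(P)} holds.
\end{lemma}

\begin{proof}
Each of the following steps applies to all local limits.

\emph{Step 1: $Z$ is not a compound Poisson process plus a non-zero drift.} Otherwise $u(0+)=0$. Apply \eqref{e:R1} at time $su(x)$. If no jump has occurred, the limit position is deterministic. So, for almost every $s$, the distance from $H(s)$ to $\{0,1\}$ is at most $(k+\nu_Z(\R))su(x)$. Letting $x\downarrow0$, we see that $H$ takes only the values $0$ and $1$. Then $G$ vanishes eventually, which a doubling $G$ cannot do.

\emph{Step 2: if $Z\ne0$, then $k=0$.} By Step 1, $\Gamma\ne\{0\}$. Fix a continuity point $x$ of $u$ and take $y\in\Gamma$ with $y>2x+2$. The intervals $jy+[-x-1,x+1]$, $1\le j\le N$, are disjoint subsets of $(0,\infty)$. By \eqref{e:R3}, $\mu_s[-x,x]\ge G(s/u(x))$. By Lemma~\ref{l:shift}, each of the intervals then has $\mu_s$-mass at least $G(s/u(x))/3$ for almost every large $s$. If $k>0$, then $u(\infty)<\infty$ and \eqref{e:R2} gives
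\[
G(s/u(\infty))\ge\mu_s(0,\infty)\ge\tfrac N3\,G(s/u(x)).
\]
For large $N$ this contradicts doubling.

\emph{Step 3: $Z$ is not compound Poisson.} Suppose that it is, and let $\lambda=k+\nu_Z(\R)>0$. By \eqref{e:loc}, $\limsup t_nh(xr_n)\le2\lambda$ for all $x>0$. Put $M=2\lambda+1$ and choose $r_n''<r_n'$ with
\[
t_nh(r_n')=M,\qquad t_nh(r_n'')=16M+4 .
\]
Then $r_n'/r_n\to0$. For any $\rho_n\in[r_n'',r_n']$ the sequence $(t_n,\rho_n)$ is admissible, and $\liminf t_nL(x\rho_n)\ge\lambda$ for all $x>0$. So its local limits have positive mass at infinity, and by Step 2 their L\'evy parts vanish. It follows that
\begin{equation}\label{e:diffuse}
\sup_{r_n''\le\rho\le r_n'}t_n\nu\{\rho\le|y|\le3\rho\}\to0 .
\end{equation}
For $\rho_n=r_n''$, \eqref{e:loc} now gives $\liminf t_nL(r_n'')\ge8M+2$, whereas $t_nL(r_n')\le8M$ by \eqref{e:tail}. So $B_n=\{r_n''<|y|\le r_n'\}$ satisfies $t_n\nu(B_n)\ge1$ for large $n$. By \eqref{e:diffuse}, $t_n\nu(B_n\cap I)\to0$ uniformly over intervals $I$ of length $2r_n''$. Conditioning on everything except the size of the first jump in $B_n$, we obtain
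\[
\Pp(|X_{t_ns}|\le r_n'')\le e^{-s}+o(1).
\]
By \eqref{e:R3} for a local limit along $(t_n,r_n'')$, the function $G$ decays exponentially. This contradicts doubling.

\emph{Step 4.} We now know that $k=0$, and that $Z$ has a Gaussian part or an infinite L\'evy measure. So $\Gamma=\R$, $u(0+)=0$, and $\mu_s$ is the law of $Z_s$, which has no atoms (\cite[Theorem 27.4]{Sa}). By \eqref{e:R2}, $u$ is continuous and
\[
\bar\mu_s(0,x]=G(s/u(x)).
\]
This holds for all $s$, because the left side is continuous in $s$. Also $u(\infty)=\infty$, since $H(s/u(x))=\bar\mu_s(x,\infty)\to0$ as $x\to\infty$.

Let $I,I'$ be bounded intervals, cut into $N$ and $N'$ equal parts, where $|I'|/N'>|I|/N$. For small $\eps$, apply Lemma~\ref{l:shift} to all pairs of parts and average. For large $s$ this gives
\[
\mu_s(I')/N'\ge(1-\eps)\mu_s(I)/N-e^{-cs}.
\]
So $\liminf\mu_s(I')/\mu_s(I)\ge|I'|/|I|$ as $s\to\infty$, provided that $\mu_s(I)$ decays at most polynomially. We use this in both directions, for $(0,x]$ and $(0,1]$ if $V=X$, and for $[-x,x]$ and $[-1,1]$ if $V=|X|$. The result is
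\[
\lim_{s\to\infty}\frac{G(s/u(x))}{G(s/u(1))}=x .
\]
As $u$ maps onto $(0,\infty)$, the limit of $G(s/c)/G(s)$ exists in $(0,\infty)$ for every $c>0$. It is multiplicative, non-decreasing and non-constant in $c$. Hence it equals $c^{1/\alpha}$ for some $\alpha>0$ that depends only on $G$, and $u(x)=u(1)x^\alpha$.
\end{proof}

In the remaining case, large jumps do not cancel.

\begin{lemma}\label{l:cancel}
Suppose that $G$ is not doubling, and consider any local limit. With probability tending to one, either $J^n$ has no jump in $[0,s]$, or $J^n_s$ has the sign and at least half the modulus of its largest jump. In particular, $\mu_s=e^{-ks}\,\Pp(Z_s\in\cdot)$.
\end{lemma}

\begin{proof}
Fix $M>1$ and let $B_\rho=[\rho,M^2\rho]$. We claim that
\[
\delta_n=\sup_{\rho\ge r_n}\min\big(t_n\nu(B_\rho),\,t_n\nu(-B_\rho)\big)\to0 .
\]
Otherwise both terms exceed some $\eps>0$ at points $\rho_n\ge r_n$, along a subsequence. Then $\eps\le32t_nh(\rho_n)\le32t_nh(r_n)$ by \eqref{e:tail}, so $(t_n,\rho_n)$ is admissible. Its local limits have jumps of both signs, contrary to Lemma~\ref{l:mono}.

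Consider the pairs $y>r_n$, $y'<-r_n$ with $1/M\le|y/y'|\le M$. They are covered by the sets $B_\rho\times(-B_\rho)$ with $\rho=M^jr_n$, $j\ge0$. So their $(t_n\nu)^{\otimes2}$-measure is at most $3\delta_nt_nL(r_n-)$, which tends to zero. Thus, with probability tending to one, any two jumps of $J^n$ in $[0,s]$ with opposite signs differ in modulus by a factor greater than $M$. The number of jumps is tight and $M$ is arbitrary, so the lemma follows.
\end{proof}

\begin{lemma}\label{l:nondoub}
Suppose that $G$ is not doubling. If $V=|X|$, then {\rm(P)} or \cond2 holds, and \cond2 holds when $H(s)=1-e^{-s}$. If $V=X$, then {\rm(P)} or \cond3 holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:mono}, $Z$ is monotone for every local limit.

\emph{Case 1: $V=|X|$.} Here we follow the idea of \cite{DK}. By \eqref{e:R1} and Lemma~\ref{l:cancel},
\begin{equation}\label{e:dk}
e^{-ks}\,\Pp(|Z_s|\le x)=1-H(s/u(x))
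\end{equation}
for almost every $(s,x)$. Since $Z\ne0$ or $k>0$, letting $s\to\infty$ gives $H(\infty)=1$. Let $W$ have distribution function $H$, and let $E$ be an independent unit exponential variable. Put $\Phi(\lambda)=k-\log\E e^{-\lambda|Z_1|}>0$. Integrating \eqref{e:dk} against $\lambda e^{-\lambda x}dx$ gives $\Pp(Wu(E/\lambda)>s)=e^{-s\Phi(\lambda)}$, that is,
\[
W\cdot\Phi(\lambda)u(E/\lambda)\disas E .
\]
The characteristic function of $\log E$ has no zeros. So the law of $\Phi(\lambda)u(E/\lambda)$ is determined by $H$. As $u$ is non-decreasing and right-continuous, there is a function $f$, depending only on $H$, with
\[
\Phi(\lambda)u(x/\lambda)=f(x),\qquad x,\lambda>0 .
\]
Then $f(\lambda x)/f(\lambda)=u(x)/u(1)$ does not depend on $\lambda$. Hence there is $\alpha\ge0$, depending only on $H$, such that
\[
f(x)=f(1)x^\alpha,\qquad u(x)=u(1)x^\alpha,\qquad\Phi(\lambda)=\Phi(1)\lambda^\alpha .
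\]
If $H(s)=1-e^{-s}$, then $f\equiv1$ and $\alpha=0$.

If $\alpha>0$, then $k=\Phi(0+)=0$ and (P) holds. If $\alpha=0$, then $Z=0$ for every local limit. By \eqref{e:loc}, every sequence $r_n\downarrow0$ then has a subsequence along which $L(xr_n)/h(r_n)\to k>0$ for all $x>0$. So $L$ varies slowly and $h=O(L)$. It follows that $L(0+)=\infty$, that $\int(1\wedge|y|)\,\nu(dy)<\infty$, and that $\psi(\xi)=o(|\xi|)$ at infinity. The last relation excludes a Gaussian part and a drift, so \cond2 holds.

\emph{Case 2: $V=X$, and $Z$ is a non-zero subordinator for some local limit.} We first show that this $Z$ is not compound Poisson. Otherwise, with $\lambda=k+\nu_Z(\R)>0$,
\[
\mu_s(x,y]=e^{-\lambda s}\sum_{j\ge1}\frac{s^j}{j!}\,\nu_Z^{*j}(x,y] .
\]
For every $\theta>0$ the sum is at most $\exp(\theta y+s\int e^{-\theta z}\nu_Z(dz))$. So it is $e^{o(s)}$ as $s\to\infty$, unless it vanishes. Choose continuity points $x_0<x_1<x_2$ of $u$ such that $\mu_s$ charges $(x_0,x_1]$ and $(x_1,x_2]$. By \eqref{e:R2}, the values $u_i=u(x_i)$ are distinct and
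\[
G(s/u_i)-G(s/u_0)=e^{-\lambda s+o(s)},\qquad i=1,2 .
\]
Summing over the times $s(u_i/u_0)^j$, $j\ge0$, gives $G(s/u_i)=e^{-\lambda s+o(s)}$ for $i=1,2$. This contradicts $u_1\ne u_2$.

Hence $Z_s>0$ almost surely, and \eqref{e:R2} gives $e^{-ks}=\mu_s(0,\infty)\le H(\infty)$ for almost every $s$. So $H(\infty)=1$. Since $I_{ct}\subset(0,\infty)$, letting $c\downarrow0$ shows that $\Pp(X_t>0)\to1$. Thus \eqref{e:H} also holds for $|X|$, with the same $I_t$ and $H$, and Case 1 applies. There $\alpha=0$ would force $Z=0$, so (P) holds.

\emph{Case 3: $V=X$, and $Z$ is non-increasing for every local limit.} By Lemma~\ref{l:cancel}, $\mu_s(0,\infty)=0$, so $u$ is constant by \eqref{e:R2}. Also $t_nL_+(xr_n)\to k_+$ for all $x>0$. Let $\Delta_t$ be a jump of $X$ of largest modulus in $[0,t]$. By Lemma~\ref{l:cancel}, the events $\{X_{t_ns}>r_n\}$ and $\{\Delta_{t_ns}>r_n\}$ differ by a set of vanishing probability. So, for almost every $s$,
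\begin{equation}\label{e:big}
H(s/u)=\lim_n\Pp(\Delta_{t_ns}>r_n)\in[k_+se^{-ks},\,k_+s].
\end{equation}
It follows that $k_+>0$, and that $H$ has the right derivative $H'(0)=uk_+$. As in Case 1, we conclude that $L_+$ varies slowly and that $h=O(L_+)$.

For any $r_n\downarrow0$ we may therefore take $t_n=1/L_+(r_n)$. Then $k_+=1$ and $u=H'(0)$. Let $\zeta_r$ have law $\nu(\cdot\cap(r,\infty))/L_+(r)$. By slow variation its largest atom tends to zero, so ties between jumps can be neglected. Mecke's formula turns \eqref{e:big} into
\[
H\big(s/H'(0)\big)=\lim_n\,s\,\E\exp\big(-sL(\zeta_{r_n})/L_+(r_n)\big).
\]
The left side does not depend on the sequence, and $L(\zeta_r)/L_+(r)\le8h(r)/L_+(r)$ is bounded. Hence $L(\zeta_r)/L_+(r)$ converges in distribution as $r\downarrow0$.

Pick $v\in(0,1)$ such that the limit law has a unique $v$-quantile $q$. Since $L_+(r-)\sim L_+(r)\to\infty$, we can choose $r'=r'(r)<r$ with $\Pp(\zeta_{r'}>r)=L_+(r)/L_+(r')\to v$. As $L$ is monotone,
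\[
\Pp\big(L(\zeta_{r'})\le L(r)\big)\ge v-o(1),\qquad\Pp\big(L(\zeta_{r'})\ge L(r)\big)\ge1-v-o(1).
\]
So $L(r)/L_+(r')\to q$, and $L(r)/L_+(r)\to q/v\in[1,\infty)$. Thus $L$ varies slowly and the tails are balanced. As in Case 1, $h=O(L)$ excludes a Gaussian part and a drift. This proves \cond3.
\end{proof}

\end{document}
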